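\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\Xn}{\mathcal X_n}
\newcommand{\vep}{\varepsilon}
\newcommand{\pto}{\stackrel{\Pr}{\to}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Layered Hill estimators with arbitrary cut-offs]{Layered Hill estimators with arbitrary cut-offs:\\ normality, bias and missing extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

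\begin{abstract}
The layered Hill estimator of Kang and Owada recovers a tail exponent from clusters of $k$ nearby extremes. It is known to be asymptotically normal for Poisson samples from a spherically symmetric density, with a non-random centering only under conditions that restrict the cut-off. We prove a central limit theorem with non-random centering and data-driven normalization for every intermediate cut-off. It holds for i.i.d.\ and Poisson samples, and needs no symmetry, no density on $\R^d$ and no second-order condition. For power laws in dimension at least two, we show that the known restriction on the cut-off is necessary for centering at the limit, and we remove it by an explicit correction of the estimator. We also determine exactly how many of the largest observations can be missing before consistency or asymptotic normality is lost.
\end{abstract}

\maketitle

\section{Introduction}

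The decay of a heavy tail is usually summarized by a single exponent. The standard way to estimate it is through Hill's statistic \cite{Hill},
$$
\frac1m\sum_{i=1}^m\log\frac{|X|_{(i)}}{|X|_{(m+1)}},
$$
where $|X|_{(1)}\ge\dots\ge|X|_{(n)}$ are the ordered norms of the observations, $m\to\infty$ and $m/n\to0$. This statistic is badly biased when the largest observations are missing. Remedies have been developed in \cite{BAG,BKS,XDS,ZDS}.

Kang and Owada \cite{KO} proposed a geometric remedy, based on the layered structure of heavy-tailed samples in $\R^d$ found in \cite{ABW}. The outermost points of such a sample are isolated, while close pairs, triples and so on appear successively nearer to the origin. The $k$th \emph{layered Hill estimator} is Hill's statistic computed from the $m^k$ outermost clusters of $k$ points. For $k\ge2$ it makes no use of the isolated extremes.

The main result of \cite{KO}, Theorem 3.3 there, concerns a Poisson process with intensity $nf$ and the cut-off $m=[n^\beta]$. The density $f$ is spherically symmetric and regularly varying with index $-\alpha$, and its slowly varying part is eventually monotone and smooth. The theorem states that the layered estimators, centered at $1/(\alpha k-d)$, are jointly asymptotically normal under three further conditions (C1)--(C3). The first two prescribe rates in the regular variation of $f$. The third is
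\begin{equation}\tag{C3}
m^{k/2}/R\to0,
\end{equation}
where $R$ is the inner radius of the $k$th layer. Without these conditions only a random centering is available \cite[Theorem 3.2]{KO}. Condition (C3) is restrictive. Since $m^k\asymp R^d(nf(R))^k$, it forces $nf(R)\to0$ when $d\ge2$, which excludes two of the three variance regimes listed in the theorem. Robustness to missing extremes is examined in \cite{KO} by simulation.

We strengthen this theory in three ways.
\begin{enumerate}
\item Theorem \ref{t:clt} gives asymptotic normality with a non-random centering for every intermediate cut-off, for i.i.d.\ as well as Poisson samples, and without (C1)--(C3). The law need not be symmetric or have a density. One variance estimator works in all regimes. The main theorem of \cite{KO} is a special case.
\item Theorem \ref{t:barrier} shows that, for $d,k\ge2$, (C3) is necessary for centering at $1/(\alpha k-d)$, even for an exact power law. Theorem \ref{t:corrected} gives a correction, free of unknown parameters, that eliminates the responsible bias and keeps the asymptotic variance. For a power law with $d=k=2$, the error of the original estimator is at least of order $n^{-1/\alpha}$ for every cut-off. The corrected one attains $n^{-1/2+\eta}$ for every $\eta>0$.
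\item Theorem \ref{t:missing} gives necessary and sufficient conditions on the number of missing extremes, both for consistency and for asymptotic normality.
\end{enumerate}

For $k=1$, normality with a varying deterministic centering under a von Mises condition is classical \cite{CM,dHR}, and the limit function in Theorem \ref{t:missing}(i) is that of Zou, Davis and Samorodnitsky \cite{ZDS}. Our contribution is the case $k\ge2$. Central limit theorems for Poisson cluster counts beyond a \emph{deterministic} threshold were proved by Owada \cite{Owada} for spherical densities and by Thomas \cite{Thomas} for densities with homothetic convex level sets. We use the cumulant formula for Poisson $U$-statistics \cite{LPST} and the usual coupling of Poisson and binomial samples \cite{Penrose}. The random threshold is handled by a monotonicity argument in the tradition of Ghosh \cite{Ghosh}, which avoids a functional limit theorem. A related derandomization of the ordinary Hill estimator appears in \cite{DHS}.

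Section \ref{s:setup} defines the estimators, and Section \ref{s:results} states the results. Section \ref{s:examples} works out examples. The proofs are in Section \ref{s:proofs}, and the standard tools they use are listed in the Appendix.

Some limitations should be noted. We assume that the tail mass is not spread too unevenly at the scale of a cluster (condition (A2) below), and we do not claim that this is the weakest possible assumption. The correction is exact only when the limiting angular density is constant or $d=1$; in other cases it can be applied to the norms of the data. We do not study the data-driven choice of the cut-off or finite-sample performance.

We write $\Rightarrow$ for weak convergence and $\pto$ for convergence in probability. The relation $x\asymp y$ means that $x/y$ is eventually bounded away from $0$ and $\infty$. The closed Euclidean ball is $B(x,r)$, and $\mathrm d\theta$ is the surface measure on $\mathbb S^{d-1}$ (counting measure if $d=1$).

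\section{Layered Hill estimators}\label{s:setup}

Let $X_1,X_2,\dots$ be i.i.d.\ with law $F$ on $\R^d$, and let $\Pi_n$ be an independent Poisson variable with mean $n$. The \emph{sample} is either $\Xn=\{X_1,\dots,X_n\}$ or $\Pn=\{X_1,\dots,X_{\Pi_n}\}$, with points distinguished by their indices. All theorems hold for both. The symbol $\sum_\Y$ denotes a sum over the $k$-point subsets of the sample.

\begin{definition}[Cluster rule]
A cluster rule of order $k$ is a pair $(h_k,\rho_k)$ of symmetric measurable functions on $(\R^d)^k$ with the following properties. The \emph{weight} $h_k$ is bounded and non-negative, and vanishes on sets of diameter greater than some $L\in(0,\infty)$. The \emph{radius} $\rho_k$ satisfies $\min_i|y_i|\le\rho_k(y_1,\dots,y_k)\le\max_i|y_i|$. We always take $h_1\equiv1$. A \emph{cluster} is a set $\Y$ with $h_k(\Y)>0$.
\end{definition}

In \cite{KO}, $\rho_k=\min_i|y_i|$ and $h_k$ is a translation invariant indicator that is not almost everywhere zero. We call such a pair a \emph{minimum rule}. A \emph{cut-off} is any real sequence $M=M_{k,n}$ with
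$$
M\to\infty,\qquad M/n^k\to0 .
$$

\begin{definition}[Layered Hill estimator]
Put
$$
Z(r):=\sum_\Y h_k(\Y)\1\{\rho_k(\Y)>r\},\qquad U:=\inf\{r>0:Z(r)<M\},
$$
and
$$
H_{k,n}:=\frac1M\int_U^\infty Z(r)\frac{\dd r}r=\frac1M\sum_\Y h_k(\Y)\log^+\frac{\rho_k(\Y)}U .
$$
The associated variance estimator is the sum over ordered pairs, equal pairs included,
$$
\widehat V_{k,n}:=\sum_{\Y\cap\Y'\ne\emptyset}\widehat\phi(\Y)\widehat\phi(\Y'),\qquad
\widehat\phi:=h_k\Big(\log\frac{\rho_k}U-H_{k,n}\Big)\1\{\rho_k>U\}.
$$
Both statistics are set to $0$ if $U=0$.
\end{definition}

For a minimum rule and $M=m^k$, $H_{k,n}$ is exactly the estimator of \cite{KO}. To state our assumptions, let
$$
G_k(r):=\int h_k\1\{\rho_k>r\}\dd F^k,\qquad v(r):=\sup_{|x|\ge r}F(B(x,L)),
$$
where $F^k$ is the product measure. Thus $G_1(r)=\Pr(|X_1|>r)$. A cluster of radius greater than $r$ has a point of norm greater than $r$, and its other points lie within distance $L$ of that one. Hence every $F$ satisfies
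\begin{equation}\label{e:trivial}
G_k(r)\le k\|h_k\|_\infty G_1(r)v(r)^{k-1}.
\end{equation}
We assume the von Mises condition, and that \eqref{e:trivial} is sharp up to a constant.
\begin{itemize}
\item[(A1)] For $j\in\{1,k\}$, $G_j$ is positive and absolutely continuous near infinity, and a version of its derivative satisfies $-rG_j'(r)/G_j(r)\to a_j\in(0,\infty)$ as $r\to\infty$.
\item[(A2)] $\liminf_{r\to\infty}G_k(r)/\big(G_1(r)v(r)^{k-1}\big)>0$.
\end{itemize}
Neither condition involves $n$ or the cut-off. For large $n$, define $R=R_{k,n}\to\infty$, $N$ and $\sigma$ by
\begin{equation}\label{e:scales}
\frac{n^k}{k!}G_k(R)=M,\qquad N:=nG_1(R),\qquad \sigma^2:=\frac1M+\frac1N .
\end{equation}
So $N$ is the expected number of observations beyond the inner radius $R$ of the layer. Our centering is the mean logarithmic excess
$$
\gamma_k(r):=\int_1^\infty\frac{G_k(rt)}{G_k(r)}\frac{\dd t}t ,
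$$
which tends to $1/a_k$ by (A1). Finally, let
\begin{equation}\label{e:phi}
\phi_n:=h_k\Big(\log\frac{\rho_k}R-\frac1{a_k}\Big)\1\{\rho_k>R\},\qquad
V_{k,n}:=\Var\Big(\sum_{\Y\subset\Pn,\,|\Y|=k}\phi_n(\Y)\Big).
\end{equation}

\section{Asymptotic properties of the layered Hill estimators}\label{s:results}

\subsection{Consistency and asymptotic normality}

\begin{theorem}\label{t:clt}
Assume \textup{(A1)} and \textup{(A2)}, and let $M$ be any cut-off.
\begin{itemize}
\item[(i)] We have $\sigma\to0$, $V_{k,n}\asymp M^2\sigma^2$ and
\begin{equation}\label{e:clt}
MV_{k,n}^{-1/2}\big(H_{k,n}-\gamma_k(R)\big)\Rightarrow\mathcal N(0,1).
\end{equation}
In particular $H_{k,n}\pto1/a_k$, and $\gamma_k(R)$ can be replaced by $1/a_k$ in \eqref{e:clt} if and only if
\begin{equation}\label{e:nobias}
\gamma_k(R)-1/a_k=o(\sigma).
\end{equation}
\item[(ii)] $\widehat V_{k,n}/V_{k,n}\pto1$.
\item[(iii)] Suppose that the assumptions hold for $k=1,\dots,K$, with cut-offs $M_{k,n}$ such that $|\log(R_{j,n}/R_{k,n})|\to\infty$ for $j\ne k$. Then \eqref{e:clt} holds jointly in $k$, with independent limits.
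\end{itemize}
\end{theorem}

Under \eqref{e:nobias}, the interval $H_{k,n}\pm z\widehat V_{k,n}^{1/2}/M$, with $z$ a normal quantile, is therefore an asymptotic confidence interval for $1/a_k$. One does not have to decide which variance regime applies.

The assumptions hold under the following form of multivariate regular variation.
\begin{itemize}
\item[(RV)] Outside some ball, $F$ has a density $f$ with $\sup_{\theta\in\mathbb S^{d-1}}|f(r\theta)/f_0(r)-g(\theta)|\to0$ as $r\to\infty$. Here $f_0$ is regularly varying with index $-\alpha<-d$, and $g\ge0$ is continuous and not identically zero.
\end{itemize}
Write $I_j:=\int g(\theta)^j\dd\theta$. For a minimum rule and $1\le\ell\le k$, put $b_\ell:=\alpha(2k-\ell)-d$ and
$$
D_{k,\ell}:=\int_{(\R^d)^{2k-\ell-1}}h_k(0,z_1,\dots,z_{k-1})\,h_k(0,z_1,\dots,z_{\ell-1},z_k,\dots,z_{2k-\ell-1})\dd z>0,
$$
with $D_{1,1}:=1$.

\begin{proposition}\label{p:RV}
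Under \textup{(RV)}, every minimum rule satisfies \textup{(A1)} and \textup{(A2)} with $a_j=\alpha j-d$, and
\begin{equation}\label{e:var}
\frac{V_{k,n}}M\sim\sum_{\ell=1}^k\binom k\ell\frac1{(k-\ell)!}\,\frac{D_{k,\ell}I_{2k-\ell}}{D_{k,k}I_k}\,
\frac{a_k^2+(b_\ell-a_k)^2}{a_kb_\ell^3}\,\big(nf_0(R)\big)^{k-\ell}.
\end{equation}
\end{proposition}

\begin{remark}
Theorem 3.3 of \cite{KO} follows. In its setting, (RV) holds with $g\equiv1$, $M=m^k$, and the coefficients in \eqref{e:var} are the constants $A_{k,\ell,\alpha}$ of that theorem. The radius $R'$ used there satisfies $R'\sim R$ by \eqref{e:Gk} below. Lemma 5.3 of \cite{KO} shows that (C1)--(C3) imply
$$
\frac{G_k(R')}{G_k(R)}=1+o(\sigma),\qquad\int_{R'}^\infty\frac{G_k(r)}{G_k(R)}\frac{\dd r}r=\frac1{a_k}+o(\sigma).
$$
By (A1), the first relation gives $\log(R'/R)=o(\sigma)$, and then the second gives \eqref{e:nobias}. The separation required in (iii) holds because $\log R_{k,n}\sim k\log(n/m)/(\alpha k-d)$.
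\end{remark}

\subsection{Constant centering}

For the ordinary Hill estimator, \eqref{e:nobias} is automatic when the tail is an exact power. This fails in the higher layers.

\begin{theorem}\label{t:barrier}
Let $k\ge2$, and let $f(x)=c|x|^{-\alpha}$ for large $|x|$. For a minimum rule there is a constant $\varpi>0$, depending only on $h_k$, such that
\begin{equation}\label{e:bias}
\gamma_k(r)=\frac1{\alpha k-d}+\frac{\varpi}{(\alpha k-d+1)\,r}+O(r^{-2}).
\end{equation}
Hence \eqref{e:clt} holds with the centering $1/(\alpha k-d)$ if and only if $R\sigma\to\infty$. For $d\ge2$ this is equivalent to $\sqrt M/R\to0$, which is \textup{(C3)}. For $d=1$ it is equivalent to the weaker condition $\sqrt N/R\to0$.
\end{theorem}

The bias arises because $\prod_i|y_i|^{-\alpha}$ is not a function of $\min_i|y_i|$. It is a function of the geometric mean of the norms, whatever the value of $\alpha$. We therefore take the geometric mean as the radius and absorb the resulting Jacobian into the weight.

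\begin{definition}[Corrected rule]
Given a minimum rule of order $k\ge2$, let $\bar y:=k^{-1}\sum_iy_i$. The corrected rule is $(h_k^*,\rho_k^*)$, where
$$
\rho_k^*:=\prod_{i=1}^k|y_i|^{1/k},\qquad h_k^*:=h_k\,w\,\1\{|\bar y|>2L\},\qquad
w:=\Big(\frac{\rho_k^*}{|\bar y|}\Big)^d\,\frac1k\sum_{i=1}^k\frac{\langle y_i,\bar y\rangle}{|y_i|^2}.
$$
\end{definition}

Under (RV), we measure the distance of $f$ from a power law by
$$
\Delta_k(r):=\int_{|x|>1/2}\bigg|\Big(\frac{f(rx)}{f_0(r)}\Big)^k-g\Big(\frac x{|x|}\Big)^k|x|^{-\alpha k}\bigg|\,\big(1+\log(2|x|)\big)\dd x .
$$

\begin{theorem}\label{t:corrected}
Under \textup{(RV)}, the corrected rule satisfies all conclusions of Proposition \ref{p:RV}, with the constants $D_{k,\ell}$ of the original rule. If $g$ is constant or $d=1$, its centering satisfies
\begin{equation}\label{e:corrbias}
\gamma_k(r)=\frac1{\alpha k-d}+O\big(\Delta_k(r)\big).
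\end{equation}
In that case, whenever $\Delta_k(R)=o(\sigma)$, the corrected estimator satisfies
\begin{equation}\label{e:corrclt}
M\widehat V_{k,n}^{-1/2}\Big(H_{k,n}-\frac1{\alpha k-d}\Big)\Rightarrow\mathcal N(0,1).
\end{equation}
In particular, if $f(x)=c|x|^{-\alpha}$ for large $|x|$, then \eqref{e:corrclt} holds for every cut-off.
\end{theorem}

The requirement $\Delta_k(R)=o(\sigma)$ is an ordinary second-order condition on $f$. No analogue of (C3) remains. If the angular behavior of $F$ is unknown, the case $d=1$ can be applied to the norms $|X_i|$, and then only their density matters.

\subsection{Missing extremes}

Let $s=s_n$ be integers with $1\le s=o(n)$. Delete the $s$ sample points of largest norm, and compute $H_{k,n}^\circ$ and $\widehat V_{k,n}^\circ$ from the remaining points with the same cut-off $M$. These statistics do not use the value of $s$. Define $r_n$ and $\vep=\vep_n$ by
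$$
nG_1(r_n)=s,\qquad\vep:=G_k(r_n)/G_k(R).
$$
Let $\Theta(x):=1-x\log(1+1/x)$, with $\Theta(0):=1$ and $\Theta(\infty):=0$.

\begin{theorem}\label{t:missing}
Assume \textup{(A1)} and \textup{(A2)}, and let $M$ be any cut-off.
\begin{itemize}
\item[(i)] If $s/N\to\delta\in[0,\infty]$, then $H_{k,n}^\circ\pto\Theta(\delta^{a_k/a_1})/a_k$. Hence $H_{k,n}^\circ\pto1/a_k$ if and only if $s=o(N)$.
\item[(ii)] If $s=o(N)$, then $\vep\to0$, $\widehat V_{k,n}^\circ/V_{k,n}\pto1$, and
$$
H_{k,n}^\circ=H_{k,n}-\frac{\vep\log(1/\vep)}{a_k}+o_p\big(\sigma+\vep\log(1/\vep)\big).
$$
\item[(iii)] The convergence \eqref{e:clt} holds with $H_{k,n}^\circ$ in place of $H_{k,n}$ if and only if
\begin{equation}\label{e:threshold}
\vep=o\big(\sigma/\log(1/\sigma)\big).
\end{equation}
\end{itemize}
\end{theorem}

\section{Examples}\label{s:examples}

\subsection{Rates for power laws}

Let $f(x)=c|x|^{-\alpha}$ for large $|x|$, and let $k\ge2$. Then $M\asymp n^kR^{d-\alpha k}$ and $N\asymp nR^{d-\alpha}$. By Theorems \ref{t:clt} and \ref{t:barrier}, the error of the original estimator has exact order $R^{-1}+\sigma$. For every cut-off this is at least a constant times $n^{-k/(\alpha k-d+2)}$.

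Now let $M\asymp n^{\beta k}$ and $d\ge2$. Centering the original estimator at $1/(\alpha k-d)$ is valid exactly when $\beta<2/(\alpha k-d+2)$. For the corrected estimator it is valid for all $\beta\in(0,1)$, and the error is $O_p(\sigma)=O_p(n^{-\beta/2})$. The simulations of \cite{KO} with $d=k=2$ and $\beta=1/2$ lie outside the first range. For $\alpha=2.5$, $5$ and $7.5$ they report the estimates $2.428$, $4.766$ and $7.141$, whose errors have the sign predicted by \eqref{e:bias}.

More generally, let $f(x)=c|x|^{-\alpha}(1+O(|x|^{-b}))$ with $b\ge d/2$, so that $\Delta_k(r)=O(r^{-b})$. Choose $M$ so that $R\asymp n^{1/(2b+\alpha-d)}$. Then $\sigma\asymp N^{-1/2}\asymp R^{-b}$, and the corrected estimator has error $O_p(n^{-b/(2b+\alpha-d)})$. This is the best attainable rate of Hall and Welsh \cite{HW} for estimating the tail index of the norm under such a remainder condition.

\subsection{The number of missing extremes}

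For a power law and either rule, $\vep\sim(s/N)^{1/\kappa}$, where $\kappa:=(\alpha-d)/(\alpha k-d)\le1/k$. If $N=O(M)$, then \eqref{e:threshold} becomes
$$
s=o\big(N^{1-\kappa/2}(\log N)^{-\kappa}\big).
$$
For the ordinary Hill estimator this is $s=o(\sqrt N/\log N)$. In the $k$th layer the exponent $1/2$ rises to at least $1-1/(2k)$.

The simulations in \cite{KO} take $M=m^k$ and $s\asymp m\asymp n^\beta$. Then $\vep\asymp n^{-(1-\beta)d(k-1)/(\alpha-d)}$, so for $k\ge2$ the estimator stays consistent for every $\beta$. If also $\beta\le d/(\alpha k)$, then $\vep=O(n^{-d/\alpha})$ and $1/\sigma=O(n^{d/(2\alpha)})$, so its limit law is unchanged.

\subsection{Laws outside (RV)}

Suppose that $F$ is carried by a subspace of dimension $d_0<d$ and satisfies (RV) there. Take the minimum rule whose clusters are the sets of diameter at most $L$. Proposition \ref{p:RV}, applied in the subspace, gives (A1) and (A2) with $a_k=\alpha k-d_0$, although $F$ has no density on $\R^d$. A second example includes vectors of independent Student variables.

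\begin{proposition}\label{p:indep}
Let $d\ge2$. Suppose that $X_1$ has i.i.d.\ coordinates with a bounded positive density $p$ such that $p(t)\sim c|t|^{-\alpha}$ as $|t|\to\infty$, where $\alpha>1$. Then every minimum rule satisfies \textup{(A1)} and \textup{(A2)} with $a_j=\alpha j-1$.
\end{proposition}

A density satisfying (RV) with the same $a_1=\alpha-1$ has $a_k=\alpha k-1+(k-1)(d-1)$. So the tail index of $|X_1|$ does not determine the limit of $H_{k,n}$, and some assumption at the scale of a cluster is unavoidable. In all these examples $1/H_{2,n}-1/H_{1,n}\pto\alpha$.

\section{Proof of the results}\label{s:proofs}

We drop the subscripts from $h_k,\rho_k,G_k,a_k,\gamma_k,H_{k,n}$ and $V_{k,n}$, and put $\Lambda(r):=n^kG(r)/k!$. Positive constants $c,C$ do not depend on $n$ and may change from line to line. Inequalities are asserted for large $n$. Conditions (A1) and (A2) are in force until Section \ref{s:densities}.

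\subsection{Moment estimates}

Integrating (A1) gives
\begin{equation}\label{e:vM}
\log\frac{G(r)}{G(r')}=(a+o(1))\log\frac{r'}r\qquad\text{uniformly as }r,r'\to\infty,
\end{equation}
and likewise for $G_1$ with $a_1$. By (A2) and \eqref{e:trivial}, $v^{k-1}\asymp G/G_1$. Therefore
\begin{equation}\label{e:local}
M\asymp N(nv(R))^{k-1},\qquad\big(1+nv(R/4)\big)^{k-1}\le C(1+M/N)=CM\sigma^2 .
\end{equation}
Also $G(r)\le CG_1(r-L)^k$, so for large $r$,
\begin{equation}\label{e:power}
\Lambda(r)\le C(nG_1(r))^k .
\end{equation}
Hence $N\to\infty$ and $\sigma\to0$. Since $N/n\to0$, we have $n^{-1/2}=o(\sigma)$.

Let $\psi:=(1+\log^+(\rho/R))\1\{\rho>R/2\}$. By \eqref{e:vM}, $\Lambda(R/2)\le CM$ and $\Lambda(TR)\le MT^{-a/2}$ for all $T\ge1$. So for each $p$, and uniformly in $T\ge1$,
\begin{equation}\label{e:envelope}
n^k\int h\psi^p\dd F^k\le CM,\qquad n^k\int h\psi^2\1\{\rho>TR\}\dd F^k\le CMT^{-a/4}.
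\end{equation}
The second bound follows from the first by the Cauchy--Schwarz inequality.

Call a symmetric function $\phi$, possibly depending on $n$, \emph{admissible} if $|\phi|\le Ch\psi$, and write $S(\phi):=\sum_\Y\phi(\Y)$. The function $\phi_n$ in \eqref{e:phi} is admissible. A \emph{pattern} is a tuple $(J_1,\dots,J_p)$ of $k$-element sets whose union is $\{1,\dots,q\}$ for some $q$. It is \emph{connected} if the graph joining $i$ and $j$ whenever $J_i\cap J_j\ne\emptyset$ is connected. For the Poisson sample, the Mecke formula gives
\begin{equation}\label{e:moments}
\E\prod_{i=1}^pS(\phi_i)=\sum_q\frac{n^q}{q!}\sum_{(J_1,\dots,J_p)}\int\prod_{i=1}^p\phi_i(y_{J_i})\dd F^q ,
\end{equation}
where $y_J:=(y_j)_{j\in J}$. Each integral factorizes over the connected components of its pattern, and there are $q!/\prod_bq_b!$ ways to distribute the labels among components of sizes $q_b$. Comparing with the moment--cumulant relation, we see that the joint cumulant is the same sum restricted to connected patterns (cf.\ \cite{LPST}). In particular,
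\begin{equation}\label{e:Vformula}
V=\sum_{\ell=1}^k\frac{n^{2k-\ell}}{\ell!((k-\ell)!)^2}\int\Big(\int\phi_n\dd F^{k-\ell}\Big)^2\dd F^\ell ,
\end{equation}
where the inner integral is over the last $k-\ell$ variables.

\begin{lemma}\label{l:pattern}
For admissible $\phi_1,\dots,\phi_p$ and a connected pattern,
$$
n^q\int\prod_{i=1}^p|\phi_i(y_{J_i})|\dd F^q\le C(M\sigma^2)^{p-1}\,n^k\int|\phi_1|\psi^{p-1}\dd F^k\le CM^p\sigma^{2p-2}.
$$
\end{lemma}

\begin{proof}
Where the integrand is non-zero, the $q$ points lie within distance $pL$ of one another. So they all have norm at least $R/4$, and $|\rho(y_{J_i})-\rho(y_{J_1})|\le pL$. It follows that $|\phi_i(y_{J_i})|\le C\psi(y_{J_1})$ there.

By connectedness, $q-k\le(p-1)(k-1)$. Moreover, the indices outside $J_1$ can be listed so that each shares a set $J_i$ with a \emph{parent}, which lies in $J_1$ or earlier in the list. For each listed index, keep only the constraints that its point is within $L$ of its parent's point and that the latter has norm at least $R/4$. Integrate these variables from last to first. Each contributes at most $v(R/4)$, and $(nv(R/4))^{q-k}\le C(M\sigma^2)^{p-1}$ by \eqref{e:local}. This proves the first inequality. The second follows from \eqref{e:envelope}.
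\end{proof}

\begin{lemma}\label{l:depois}
Let $\Psi$ be symmetric on $(\R^d)^q$. The sums of $\Psi$ over the $q$-point subsets of $\Xn$ and of $\Pn$ differ in $L^1$ by at most $Cn^{q-1/2}\int|\Psi|\dd F^q$. In particular, for admissible $\phi$, the two versions of $S(\phi)$ differ by $o_p(M\sigma)$.
\end{lemma}

\begin{proof}
One sample contains the other. Conditioning on $\Pi_n$ bounds the $L^1$ distance by $\E\big|\binom{\Pi_n}q-\binom nq\big|\int|\Psi|\dd F^q$. The expectation is at most $\E[|\Pi_n-n|(\Pi_n+n)^{q-1}]\le Cn^{q-1/2}$. For the last claim, use \eqref{e:envelope} and $n^{-1/2}=o(\sigma)$.
\end{proof}

The two lemmas give $Z(R)=M+O_p(M\sigma)$ for both samples. Applying this with the cut-off $\Lambda(tR)\sim t^{-a}M$ and using monotonicity in $t$, we obtain
\begin{equation}\label{e:lln}
Z(tR)/M\pto t^{-a}\qquad\text{locally uniformly in }t\in(0,\infty).
\end{equation}

\subsection{Proof of asymptotic normality}

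\begin{lemma}\label{l:linear}
We have $V\asymp M^2\sigma^2$, and for both samples,
$$
V^{-1/2}\big(S(\phi_n)-M(\gamma(R)-1/a)\big)\Rightarrow\mathcal N(0,1).
$$
\end{lemma}

\begin{proof}
Lemma \ref{l:pattern} gives $V\le CM^2\sigma^2$. For the lower bound, put $T:=e^{1+1/a}$, so that $\phi_n\ge h$ on $\{\rho>TR\}$, and let
$$
A_\ell:=\{(y_1,\dots,y_\ell):|y_1|>2TR,\ |y_i-y_1|\le L\text{ for all }i\le\ell\}.
$$
Then $F^\ell(A_\ell)\le G_1(R)v(R)^{\ell-1}$. A cluster whose first $\ell$ points lie in $A_\ell$ has radius greater than $TR$. Conversely, the first $\ell$ points of any cluster of radius greater than $3TR$ lie in $A_\ell$. Hence
$$
\int_{A_\ell}\int\phi_n\dd F^{k-\ell}\dd F^\ell\ge G(3TR)\ge cG(R).
$$
By the Cauchy--Schwarz inequality, the $\ell$th term of \eqref{e:Vformula} is at least $cM^2/(N(nv(R))^{\ell-1})$. Taking $\ell=1$ and $\ell=k$ and using \eqref{e:local}, we get $V\ge c(M^2/N+M)=cM^2\sigma^2$.

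For the Poisson sample,
$$
\E S(\phi_n)=\int_R^\infty\Lambda(r)\frac{\dd r}r-\frac Ma=M\Big(\gamma(R)-\frac1a\Big).
$$
By Lemma \ref{l:pattern}, the $p$th cumulant of $V^{-1/2}S(\phi_n)$ is $O(\sigma^{p-2})$, which tends to $0$ for every $p\ge3$. This proves the convergence for $\Pn$, and Lemma \ref{l:depois} transfers it to $\Xn$.
\end{proof}

The next lemma removes the random threshold. We allow a random cut-off, which will be needed for missing extremes.

\begin{lemma}\label{l:threshold}
Let $\tau=\tau_n\to0$ with $\tau\ge\sigma$. Let $M'$ be random with $M'=M+O_p(M\tau)$, and put $U':=\inf\{r>0:Z(r)<M'\}$. Then $\log(U'/R)=O_p(\tau)$ and
$$
\int_{U'}^\infty Z(r)\frac{\dd r}r=S(\phi_n)+\frac{M'}a+o_p(M\tau).
$$
\end{lemma}

\begin{proof}
Consider the non-decreasing process
$$
Y_n(x):=\frac{Z(R)-Z(Re^{x\tau})}{M\tau},\qquad x\in\R .
$$
Fix $x$. The numerator is $S(\phi)$ for an admissible $\phi$, and $n^k\int|\phi|\psi\dd F^k\le CM\tau$ by \eqref{e:vM}. For the Poisson sample, \eqref{e:vM} gives $\E Y_n(x)\to ax$, and Lemma \ref{l:pattern} gives $\Var Y_n(x)\le C\sigma^2/\tau\to0$. Together with Lemma \ref{l:depois}, this shows that $Y_n(x)\pto ax$ for both samples. By monotonicity the convergence is locally uniform.

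The variables $\xi_n:=(Z(R)-M')/(aM\tau)$ are tight. So for each $\eta>0$, with probability tending to one, $Y_n(\xi_n-\eta)<a\xi_n<Y_n(\xi_n+\eta)$. Equivalently,
$$
Z(Re^{(\xi_n+\eta)\tau})<M'<Z(Re^{(\xi_n-\eta)\tau}).
$$
Hence $\log(U'/R)=\xi_n\tau+o_p(\tau)$. By \eqref{e:lln}, $Z/M\pto1$ uniformly between $R$ and $U'$, so
$$
\int_R^{U'}Z(r)\frac{\dd r}r=\frac{Z(R)-M'}a+o_p(M\tau).
$$
Subtract this from the identity $\int_R^\infty Z(r)\dd r/r=S(\phi_n)+Z(R)/a$.
\end{proof}

\begin{lemma}\label{l:student}
Let $\widetilde U/R\pto1$ and $\widetilde H\pto1/a$. Discard a random, possibly empty, family of clusters whose smallest radius divided by $R$ tends to infinity in probability. Let $\widetilde\phi:=0$ on the discarded clusters, and $\widetilde\phi:=h(\log(\rho/\widetilde U)-\widetilde H)\1\{\rho>\widetilde U\}$ otherwise. Then
$$
V^{-1}\sum_{\Y\cap\Y'\ne\emptyset}\widetilde\phi(\Y)\widetilde\phi(\Y')\pto1 .
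$$
\end{lemma}

\begin{proof}
Write $Q(\phi,\phi'):=\sum_{\Y\cap\Y'\ne\emptyset}\phi(\Y)\phi'(\Y')$. For the Poisson sample, $\E Q(\phi_n,\phi_n)=V$. The second moment is the part of \eqref{e:moments} with $p=4$, $J_1\cap J_2\ne\emptyset$ and $J_3\cap J_4\ne\emptyset$. The patterns in which $J_1\cup J_2$ and $J_3\cup J_4$ are disjoint contribute $V^2$, and all the others are connected. So $\Var Q(\phi_n,\phi_n)\le CM^4\sigma^6=o(V^2)$. Grouping pairs by their union and applying Lemmas \ref{l:depois} and \ref{l:pattern}, we see that the two versions of $Q(\phi_n,\phi_n)$ differ by $O_p(Vn^{-1/2})$. Thus $Q(\phi_n,\phi_n)/V\pto1$ for both samples.

Fix $\eta\in(0,1/2)$. With probability tending to one, $|\log(\widetilde U/R)|\le\eta$, $|\widetilde H-1/a|\le\eta$, and all discarded clusters have radius greater than $R/\eta$. On this event, $|\widetilde\phi|\le Ch\psi$ and $|\widetilde\phi-\phi_n|\le C\chi$, where
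$$
\chi:=h\psi\big(\eta+\1\{|\log(\rho/R)|\le\eta\}+\1\{\rho>R/\eta\}\big).
$$
Hence $|Q(\widetilde\phi,\widetilde\phi)-Q(\phi_n,\phi_n)|\le CQ(\chi,h\psi)$ on that event. Since $\binom nq\le n^q/q!$, Lemma \ref{l:pattern}, \eqref{e:vM} and \eqref{e:envelope} give, for both samples,
$$
\E Q(\chi,h\psi)\le CM\sigma^2\,n^k\int\chi\psi\dd F^k\le C(\eta+\eta^{a/4})V .
$$
The constants do not depend on $\eta$. Apply Markov's inequality and let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:clt}]
Lemma \ref{l:threshold} with $M'=M$ and $\tau=\sigma$ gives $U/R\pto1$ and
\begin{equation}\label{e:expansion}
MH=S(\phi_n)+M/a+o_p(M\sigma).
\end{equation}
Part (i) now follows from Lemma \ref{l:linear}. Part (ii) is Lemma \ref{l:student} with nothing discarded.

For (iii), by \eqref{e:expansion} and Lemma \ref{l:depois} it suffices to treat the Poisson sums $S(\phi_n)$ of orders $1,\dots,K$. Let $T_n\to\infty$ so slowly that the annuli $\{R_{k,n}/2\le|x|\le2T_nR_{k,n}\}$, $1\le k\le K$, are eventually disjoint. For each $k$, Lemma \ref{l:pattern} and \eqref{e:envelope} give
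$$
\Var S(\phi_n\1\{\rho>T_nR\})\le CM^2\sigma^2T_n^{-a/4}=o(V).
$$
So, after centering, $S(\phi_n)$ may be replaced by $S(\phi_n\1\{\rho\le T_nR\})$. These $K$ truncated sums depend on $\Pn$ in disjoint annuli, and are therefore independent.
\end{proof}

\subsection{Proof of Theorem \ref{t:missing}}

Let $W$ be the $s$th largest norm in the sample. Since $s=o(n)$, we have $r_n\to\infty$. For fixed $t>0$, the number of norms exceeding $tr_n$ has mean $(1+o(1))st^{-a_1}$ and variance at most its mean. By Chebyshev's inequality, both $\Pr(W>tr_n)$ for $t>1$ and $\Pr(W\le tr_n)$ for $t<1$ are at most $(1+o(1))s^{-1}t^{-a_1}(1-t^{-a_1})^{-2}$. Thus
\begin{equation}\label{e:W}
\log(W/r_n)=O_p(1),\qquad\text{and }W/r_n\pto1\text{ if }s\to\infty .
\end{equation}
As $G_1$ is continuous near infinity, with probability tending to one the deleted points are exactly those of norm at least $W$, and $W>4L$. We work on this event. Every cluster of radius greater than $W$ is then lost, and every lost cluster has radius at least $W-L$. Let $Z^\circ$ and $U^\circ$ refer to the reduced sample. Let $\Xi(r):=Z(r)-Z^\circ(r)$, and let $\Xi$ be the total weight of the lost clusters. Then
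\begin{equation}\label{e:Xi}
Z(W)\le\Xi\le Z(W-2L),\qquad\Xi(r)=\Xi\ \text{ for }r\le W/2,
\end{equation}
\begin{equation}\label{e:sandwich}
\big(Z(r)-Z(W-2L)\big)^+\le Z^\circ(r)\le\big(Z(r)-Z(W)\big)^+ .
\end{equation}

\emph{Proof of (ii).} If $s=o(N)$, then \eqref{e:vM} gives $r_n/R\to\infty$, $\vep\to0$ and $\log(r_n/R)\sim a^{-1}\log(1/\vep)$. Note that $\Lambda(r_n)=M\vep$. For each fixed $t>0$, both $Z(tr_n)$ and $\int_{tr_n}^\infty Z(r)\dd r/r$ have mean $O(M\vep)$. By \eqref{e:W} and monotonicity,
\begin{equation}\label{e:far}
\Xi\le Z(W/2)=O_p(M\vep),\qquad\int_{W/2}^\infty Z(r)\frac{\dd r}r=O_p(M\vep).
\end{equation}
Apply Lemma \ref{l:threshold} with $M'=M+\Xi$ and $\tau=\sigma+\vep$. Then $U'/R\pto1$, so $U'<W/2$ with probability tending to one. On that event $U^\circ=U'$, because $Z^\circ=Z-\Xi$ on $(0,W/2]$. Comparing Lemma \ref{l:threshold} with \eqref{e:expansion}, we find
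$$
\int_{U^\circ}^\infty Z(r)\frac{\dd r}r=MH+O_p(M\vep)+o_p(M\sigma).
$$
On the other hand, \eqref{e:W}, \eqref{e:Xi} and \eqref{e:far} give
$$
\int_{U^\circ}^\infty\Xi(r)\frac{\dd r}r=\Xi\log\frac W{2U^\circ}+\int_{W/2}^\infty\Xi(r)\frac{\dd r}r=\Xi\log\frac{r_n}R+O_p(M\vep).
$$
The difference of the two left-hand sides is $MH^\circ$. Hence
\begin{equation}\label{e:difference}
H^\circ-H=-\frac\Xi M\log\frac{r_n}R+O_p(\vep)+o_p(\sigma).
\end{equation}

Passing to subsequences, we may assume that $M\vep$ either tends to infinity or is bounded. In the first case, $s\to\infty$ by \eqref{e:power}, and $M\vep$ is itself a cut-off, with radius $r_n$. Then \eqref{e:lln} for this cut-off, \eqref{e:W} and \eqref{e:Xi} give $\Xi/(M\vep)\pto1$. In the second case $\vep\le C\sigma^2$, so $\vep\log(1/\vep)=o(\sigma)$, and the first term on the right of \eqref{e:difference} is $o_p(\sigma)$ by \eqref{e:far}. In both cases \eqref{e:difference} yields the stated expansion. In particular $H^\circ\pto1/a$. Lemma \ref{l:student}, with the lost clusters discarded, now gives $\widehat V^\circ_{k,n}/V\pto1$.

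\emph{Proof of (i).} The case $\delta=0$ follows from (ii). Let $0<\delta<\infty$, and put $t_1:=\delta^{-1/a_1}$ and $x:=t_1^{-a}$. Then $s\to\infty$ and $W/R\pto t_1$. By \eqref{e:lln} and \eqref{e:sandwich}, $Z^\circ(tR)/M\pto(t^{-a}-x)^+$ locally uniformly. So $U^\circ/R\pto t_0:=(1+x)^{-1/a}$. Since $Z^\circ$ vanishes beyond $W$,
$$
H^\circ\pto\int_{t_0}^{t_1}(t^{-a}-x)\frac{\dd t}t=\frac{\Theta(x)}a .
$$
If $\delta=\infty$, then $\Lambda(r_n)$ is a cut-off and $\Lambda(r_n)/M\to\infty$. For $\eta>0$, the same argument at radius $r_n$ gives $Z^\circ(e^{-\eta}r_n)/\Lambda(r_n)\pto e^{a\eta}-1>0$. So $e^{-\eta}r_n\le U^\circ\le W\le e^\eta r_n$ with probability tending to one. As $Z^\circ<M$ on $(U^\circ,\infty)$, this forces $H^\circ\le2\eta$. Thus $H^\circ\pto0$. The criterion for consistency follows by taking subsequences, since $\Theta<1$ on $(0,\infty]$.

\emph{Proof of (iii).} The convergence \eqref{e:clt} for $H^\circ$ implies $s=o(N)$ by (i). Condition \eqref{e:threshold} implies $\vep\to0$, and hence $s=o(N)$ by \eqref{e:vM}. So we may use (ii). If $\vep\log(1/\vep)=o(\sigma)$, the limit in \eqref{e:clt} is unchanged. Otherwise, along a subsequence, the normalized statistic tends to a normal law with negative mean or to $-\infty$. Finally, $\vep\log(1/\vep)=o(\sigma)$ is equivalent to \eqref{e:threshold}. Indeed, $x\log(1/x)$ is increasing near $0$, and it is asymptotic to $\eta\sigma$ at $x=\eta\sigma/\log(1/\sigma)$ for each fixed $\eta>0$. \qed

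\subsection{Proofs for regularly varying densities}\label{s:densities}

In this subsection $h$ is the indicator of a minimum rule, and $\rho$ is either the minimum or the geometric mean of the norms. We use the coordinates
$$
y_i=u\theta+z_i,\qquad u:=|\bar y|,\quad\theta\in\mathbb S^{d-1},\quad\sum_iz_i=0 .
$$
Then $\mathrm dy=u^{d-1}\dd u\dd\theta\,\mu(\mathrm dz)$, where $\mu$ is Lebesgue measure in the variables $z_2-z_1,\dots,z_k-z_1$. We have $h(y)=h(z)$ and $\int h\dd\mu=D_{k,k}$. On a cluster, $|z_i|\le L$ and $|\rho-u|\le L$.

Fix $(\theta,z)$ with $h(z)=1$, and let $u>2L$. Then $\partial_u|y_i|=\langle y_i,\theta\rangle/|y_i|$ lies between $(u-L)/(u+L)$ and $1$. For either radius, $u\mapsto\rho$ is therefore increasing and bi-Lipschitz, and its derivative tends to $1$ uniformly as $u\to\infty$. For the geometric mean, $\partial_u\log\rho=k^{-1}\sum_i\langle y_i,\theta\rangle/|y_i|^2$. This gives the identity behind the correction:
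\begin{equation}\label{e:jacobian}
w\,u^{d-1}=\rho^{d-1}\,\partial_u\rho .
\end{equation}
In particular, $w$ is positive and bounded on these clusters, so the corrected rule is a cluster rule, and $w\to1$ uniformly as $u\to\infty$.

\begin{proof}[Proof of Proposition \ref{p:RV}, for both the minimum and the corrected rule]
By (RV), the uniform continuity of $g$ and the uniform convergence theorem, $f(y_i)/f_0(\rho)-g(\theta)\to0$ uniformly over clusters as $u\to\infty$. Substituting $\rho$ for $u$, we see that $G$ is absolutely continuous near infinity, with $-G'(r)\sim D_{k,k}I_kr^{d-1}f_0(r)^k$. Karamata's theorem gives
\begin{equation}\label{e:Gk}
G(r)\sim\Gamma(r):=\frac{D_{k,k}I_k}{\alpha k-d}\,r^df_0(r)^k .
\end{equation}
This applies also to $k=1$, and proves (A1). By Potter's bounds, $v(r)\le Cf_0(r)$, and (A2) follows.

Expand the square in the $\ell$th term of \eqref{e:Vformula} as an integral over $2k-\ell$ points. Substitute $y_1=Rt\theta$ and $y_{i+1}=y_1+z_i$. The integrand vanishes unless $t>1/2$ and all $|z_i|\le L$. For fixed $(t,\theta,z)$ we have $f(y_i)/f_0(R)\to g(\theta)t^{-\alpha}$, and the radii of both clusters, divided by $R$, tend to $t$. Potter's bounds justify dominated convergence. So the integral is asymptotic to
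$$
R^df_0(R)^{2k-\ell}D_{k,\ell}I_{2k-\ell}\int_1^\infty\Big(\log t-\frac1a\Big)^2t^{-b_\ell-1}\dd t .
$$
The last integral equals $(a^2+(b_\ell-a)^2)/(a^2b_\ell^3)$. Dividing \eqref{e:Vformula} by $M\sim n^k\Gamma(R)/k!$ gives \eqref{e:var}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:barrier}]
Uniformly over clusters, $|y_i|=u+\langle z_i,\theta\rangle+O(1/u)$. Since $\sum_iz_i=0$,
$$
\prod_i|y_i|^{-\alpha}=u^{-\alpha k}\big(1+O(u^{-2})\big),\qquad\rho=u-\zeta+O(1/u),
$$
where $\zeta:=-\min_i\langle z_i,\theta\rangle\ge0$. As $k\ge2$, we have $\zeta>0$ for $\mu$-almost every $z$. Let $\varpi>0$ be the mean of $\zeta$ under the probability measure proportional to $h(z)\dd\theta\,\mu(\mathrm dz)$. The set $\{u:\rho>r\}$ is a half-line with endpoint $r+\zeta+O(1/r)$. Integrating first in $u$ and then in $(\theta,z)$, we obtain, for a constant $c'>0$,
$$
G(r)=c'r^{-a}\Big(1-\frac{a\varpi}r+O(r^{-2})\Big),\qquad
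\int_r^\infty G(t)\frac{\dd t}t=c'r^{-a}\Big(\frac1a-\frac{a\varpi}{(a+1)r}+O(r^{-2})\Big).
$$
Dividing the second expansion by the first gives \eqref{e:bias}. So \eqref{e:nobias} is equivalent to $R^2\sigma^2=R^2/M+R^2/N\to\infty$.

With $\lambda:=nR^{-\alpha}$, we have $R^2/M\asymp R^{2-d}\lambda^{-k}$ and $R^2/N\asymp R^{2-d}\lambda^{-1}$. Thus $(R^2/N)^k\le CR^2/M$ if $d\ge2$, and $R^2/M\le C(R^2/N)^k$ if $d=1$. The last two assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:corrected}]
The first assertion was proved above. Suppose that $g$ is constant or $d=1$. On a cluster with $u>2L$ we then have $g(y_i/|y_i|)=g(\theta)$ for all $i$. Fix a large $r>3L$, and put $P(y):=f_0(r)|y/r|^{-\alpha}$. Since $\rho$ is the geometric mean, $\prod_iP(y_i)=f_0(r)^k(\rho/r)^{-\alpha k}$. By \eqref{e:jacobian}, for every $t\ge1$ we have exactly
$$
\int h^*\1\{\rho>rt\}\,g(\theta)^k\prod_iP(y_i)\dd y
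=D_{k,k}I_kf_0(r)^k\int_{rt}^\infty\Big(\frac\rho r\Big)^{-\alpha k}\rho^{d-1}\dd\rho=\Gamma(r)t^{-a}.
$$

A product of $k$ non-negative numbers lies between the $k$th powers of the smallest and the largest of them. Apply this to the numbers $f(y_i)/P(y_i)$. The ratios $P(y_i)/P(y_j)$ are bounded on the clusters in question, so
$$
\Big|\prod_if(y_i)-g(\theta)^k\prod_iP(y_i)\Big|\le C\sum_j\big|f(y_j)^k-g(y_j/|y_j|)^kP(y_j)^k\big| .
$$
Integrate this against $h^*\1\{\rho>rt\}$. In the $j$th term, $|y_j|>rt/2$, and the other variables range over $B(y_j,L)$. Therefore, uniformly in $t\ge1$,
$$
\big|G(rt)-\Gamma(r)t^{-a}\big|\le C\Gamma(r)\int_{|x|>t/2}\bigg|\Big(\frac{f(rx)}{f_0(r)}\Big)^k-g\Big(\frac x{|x|}\Big)^k|x|^{-\alpha k}\bigg|\dd x .
$$
Use this bound at $t=1$, and also integrate it against $\mathrm dt/t$ over $(1,\infty)$. The result is
$$
\bigg|\int_1^\infty G(rt)\frac{\dd t}t-\frac{G(r)}a\bigg|\le C\Gamma(r)\Delta_k(r).
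$$
By \eqref{e:Gk}, this is \eqref{e:corrbias}. Then \eqref{e:corrclt} follows from Theorem \ref{t:clt}(i) and (ii). For an exact power law, take $f_0(r)=cr^{-\alpha}$ and $g\equiv1$, so that $\Delta_k(r)=0$ for large $r$.
\end{proof}

\subsection{Proof of Proposition \ref{p:indep}}

Let $f(x):=\prod_jp(x_j)$. Some coordinate of $x$ has absolute value at least $|x|/\sqrt d$, so $f(x)\le C|x|^{-\alpha}$ and $v(r)\le Cr^{-\alpha}$. Singling out the point of a cluster nearest to the origin, we see that $G$ is absolutely continuous, with
$$
-G'(r)=k\int_{|x|=r}f(x)\int h(0,z)\prod_{i=1}^{k-1}f(x+z_i)\1\{|x+z_i|>r\}\dd z\dd A(x),
$$
where $A$ is surface measure. Split the sphere into $2d$ parts according to the index and the sign of the coordinate of largest absolute value.

On the part where $x_1=\max_j|x_j|$, write $x=(\sqrt{r^2-|x'|^2},x')$. Then $\mathrm dA=(r/x_1)\dd x'$ with $r/x_1\le\sqrt d$. The integrand in $(x',z)$, multiplied by $r^{\alpha k}$, is at most $Ch(0,z)\prod_{j\ge2}p(x_j)$, which is integrable. It converges almost everywhere to
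$$
c^kh(0,z)\prod_{j\ge2}p(x_j)\prod_{i=1}^{k-1}\Big(\1\{z_{i,1}>0\}\prod_{j\ge2}p(x_j+z_{i,j})\Big).
$$
This limit has a positive integral, because $p>0$ and because symmetry and translation invariance give $\int h(0,z)\prod_i\1\{z_{i,1}>0\}\dd z=D_{k,k}/k$. The other parts of the sphere are treated in the same way. Hence $-G'(r)\sim c'r^{-\alpha k}$ with $c'>0$, for every $k\ge1$. This proves (A1) with $a_j=\alpha j-1$. Finally, $G_1(r)v(r)^{k-1}\le Cr^{1-\alpha k}\le CG(r)$, which is (A2). \qed

\appendix
\section{Technical tools}

\begin{lemma}[Mecke formula; {\cite[Theorem 4.4]{LP}}]
If $\Psi$ is non-negative or $F^q$-integrable, then the sum of $\Psi$ over the ordered $q$-tuples of distinct points of $\Pn$ has expectation $n^q\int\Psi\dd F^q$.
\end{lemma}

\begin{lemma}[{\cite[Section 1.5]{BGT}}]
Let $\varphi$ be regularly varying with index $-\nu$.
\begin{itemize}
\item[(i)] \textup{(Uniform convergence.)} As $r\to\infty$, $\varphi(rt)/\varphi(r)\to t^{-\nu}$ locally uniformly in $t\in(0,\infty)$.
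\item[(ii)] \textup{(Potter's bounds.)} For all $\eta,t_0>0$ there is $C$ such that $\varphi(rt)/\varphi(r)\le Ct^{-\nu+\eta}$ for all $t\ge t_0$ and all large $r$.
\item[(iii)] \textup{(Karamata's theorem.)} If $\nu>1$, then $\int_r^\infty\varphi(t)\dd t\sim r\varphi(r)/(\nu-1)$.
\end{itemize}
\end{lemma}

\end{document}
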